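\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\newcommand{\sla}[1]{{#1}\!\!\!/}
\begin{document}

\title{Top quark and weak boson loops limit the heavy lepton contribution to $\mu^-\to e^-2\gamma$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-photon contact interactions through which excited leptons, fourth generation leptons or other heavy states induce $\mu\to e2\gamma$. The best existing limit on their branching ratio, $2.3\times10^{-14}$, follows from a loop contribution to $\mu\to e\gamma$ proportional to $m_\mu^2$. We find much larger contributions, proportional to $m_W^2$ and $m_Z^2$ at one loop and to $m_t^2$ at two loops. With the same assumption of no cancellations, and new physics at 1 TeV, the limit becomes about $2\times10^{-22}$, and about $4\times10^{-12}$ for $\tau\to\mu2\gamma$. It covers all helicity amplitudes generated by the exchange of a heavy spin-1/2 lepton. One further helicity amplitude escapes both the old limit and the new one. We also obtain bounds on the heavy lepton masses and couplings.
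\end{abstract}

\pacs{13.35.Bv, 12.60.Rc, 14.60.Hi}

\maketitle

The Standard Model (SM) accounts for electroweak data very accurately, but it explains neither the number of families nor their masses. Composite models with excited leptons and models with a fourth generation are two long-standing responses. A heavy lepton with magnetic transitions to both the electron and the muon induces $\mu\to e2\gamma$ at tree level. \.{I}nan \cite{inan} combined this observation with the Crystal Box limit $BR(\mu\to e2\gamma)<7.2\times10^{-11}$ \cite{box}, and quoted $m_*>302$ GeV and $m_4>590$ GeV for couplings equal to the inverse mass.

At low energy the decay is described by contact interactions \cite{bow}, for which stronger indirect limits are now known. Davidson et al. \cite{dav} obtained one from $\mu\to e$ conversion. Fortuna et al. \cite{for} attached one of the two photons to a lepton line and required that the resulting $\mu\to e\gamma$ amplitude, barring cancellations, respect the data. With the MEG II result $BR(\mu\to e\gamma)<1.5\times10^{-13}$ \cite{meg}, their argument gives $BR(\mu\to e2\gamma)<2.3\times10^{-14}$ for a cutoff of 100 GeV. This is the present benchmark for the proposed MACE Phase-I search \cite{mace}.

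We follow the strategy of Ref.~\cite{for}. The loop considered there is proportional to $m_\mu^2$ only because the muon is the heaviest particle in it. We compute the terms proportional to $m_W^2$, $m_Z^2$ and $m_t^2$, and find that they strengthen the limit by more than seven orders of magnitude. Loop effects of dimension-eight operators on dipole moments and flavor violation have been discussed in Refs.~\cite{pan,ard}, and one-loop anomalous dimensions at this order are being computed systematically \cite{bak}. We have not compared our one-loop coefficients with those results. To our knowledge, the two-loop term and the limits below are new.

We write $\hat X=\sigma^{\alpha\beta}X_{\alpha\beta}$ and $m=m_\mu$, neglect $m_e$, and use the covariant derivative $\partial_\alpha+igV_\alpha$ for a vector boson with coupling $g$. An excited doublet couples to the SM doublets $L_\ell$ through \cite{hag}
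\begin{equation}
{\cal L}_*=\sum_{\ell=e,\mu}\frac{f_\ell}{2\Lambda}\,\bar L^*\Big(g_2\frac{\tau^I}{2}\hat W^I+g_1Y\hat B\Big)L_\ell+h.c.,
\label{exc}
\end{equation}
where $Y=-1/2$ and, as in Ref.~\cite{inan}, the $SU(2)$ and $U(1)$ weights are equal. For the fourth generation lepton the interaction is \cite{inan}
\begin{equation}
{\cal L}_4=-\sum_{\ell=e,\mu}\frac{e\kappa_\ell}{\Lambda}\,\bar\ell_4\hat F\ell+h.c.
\label{four}
\end{equation}
We set $f^2=|f_ef_\mu|$ and $\kappa^2=|\kappa_e\kappa_\mu|$.

In both cases the photon coupling has the form $\bar EJ+\bar JE$, where $E$ is a lepton of mass $M$ and $J=\sum_\ell\hat F(a_\ell P_L+b_\ell P_R)\ell$. Eliminating $E$ gives $\bar JJ/M+\bar J\,i\sla D J/M^2+\dots$. We split $F=F^R+F^L$ into its two dual parts, defined by $\hat F^{R,L}=\hat FP_{R,L}$, so that $\hat F^2P_R=4F^R\!\cdot F^RP_R$. The result is then contained in
\begin{equation}
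{\cal L}=\big(G_R\,F^R\!\cdot F^R+G'_R\,F^L\!\cdot F^L\big)\,\bar eP_R\mu
+C_L\,\bar e\hat F\,i\sla D\big(\hat FP_L\mu\big)+(L\leftrightarrow R)+h.c.,
\label{eff}
\end{equation}
with
\begin{equation}
G_R=\frac{4a_e^*b_\mu}{M},\quad G_L=\frac{4b_e^*a_\mu}{M},\quad
C_L=\frac{a_e^*a_\mu}{M^2},\quad C_R=\frac{b_e^*b_\mu}{M^2},\quad G'_{L,R}=0 .
\label{match}
\end{equation}
Several heavy leptons simply add, so $G'$ is never generated by such exchanges. The $G$ and $G'$ terms span the dimension-seven operators of Refs.~\cite{bow,for}; they equal $G_S\pm i\tilde G_S$, where $G_S$ and $\tilde G_S$ multiply $FF$ and $F\tilde F$. We treat the coefficients in Eq.~(\ref{eff}) as arbitrary, and denote by $\Lambda_c$ the scale up to which the interaction is local. For heavy lepton exchange $\Lambda_c=M$.

Consider first $\mu(p)\to e(p')\gamma(k_1)\gamma(k_2)$, with $s_i=(p'+k_i)^2$ and $s=m^2-s_1-s_2$. Up to a phase, a photon of definite helicity has $\hat F=2\sqrt2\,|k\rangle\langle k|$ or $2\sqrt2\,|k][k|$. In the $G$ terms both photon helicities have the sign of the electron helicity, in the $G'$ terms both have the opposite sign, and in the $C$ terms there is one of each. The six terms therefore do not interfere. Up to phases, the amplitudes are $2G_R\langle12\rangle^2\,\bar u'P_Ru$ and $8C_L\langle p'1\rangle\langle1|p'|2][2|u$. Summing over spins gives
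\begin{equation}
\sum|{\cal M}|^2=4\big(|G_R|^2+|G_R'|^2\big)s^2(m^2-s)
+64|C_L|^2\big[s_1^2s_2(m^2-s_1)+(1\leftrightarrow2)\big]+(L\leftrightarrow R).
\end{equation}
With the spin average and the factor for identical photons, $d\Gamma=\sum|{\cal M}|^2ds_1ds_2/(1024\pi^3m^3)$. The integrals of $s^2(m^2-s)$ and $s_1^2s_2(m^2-s_1)$ over the Dalitz triangle are $m^{10}/30$ and $m^{12}/120$. Hence the width is $\Gamma_c+\Gamma'$, where
\begin{equation}
\Gamma_c=\frac{m^7}{7680\pi^3}\Big[|G_R|^2+|G_L|^2+8m^2\big(|C_L|^2+|C_R|^2\big)\Big],\qquad
\Gamma'=\frac{m^7\big(|G'_R|^2+|G'_L|^2\big)}{7680\pi^3}.
\label{rate}
\end{equation}
The dimension-seven part agrees with Ref.~\cite{for}. We call the corresponding branching ratios $BR_c$ and $BR'$.

The same interactions induce the dipole $\bar e\hat F(D_RP_R+D_LP_L)\mu$, for which
\begin{equation}
\Gamma(\mu\to e\gamma)=\frac{m^3}{4\pi}D^2,\qquad D^2\equiv|D_R|^2+|D_L|^2 .
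\label{dip}
\end{equation}
MEG II requires $D<2.19\times10^{-14}\ {\rm GeV}^{-1}$. We compute the terms in $D_{L,R}$ that are logarithmic in $\Lambda_c$. Power divergences and constant terms depend on the regularization and belong with the dipole coefficient at the scale $\Lambda_c$.

At one loop we use the unitary gauge. Eq.~(\ref{eff}) and its electroweak completions contain two field strengths, and two internal lines meet at the vertex. There are three cases.

(i) If both lines are leptons, two external bosons are needed, so there is no contribution to $\mu\to e\gamma$.

(ii) If both lines are bosons, the lepton bilinear multiplies the one-photon matrix element of a scalar, a vector or a symmetric tensor. None of these can be built from the photon momentum $q$ and its field strength, because $q^\alpha F_{\alpha\beta}=q^\alpha\tilde F_{\alpha\beta}=0$. The vacuum expectation values only redefine the lepton mass and kinetic terms.

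(iii) In the remaining case, one field strength emits the real photon and the other emits a vector boson $V$ that ends on a lepton line.

Angular momentum conservation in the two-body decay requires a left-handed electron to be accompanied by a photon from $F^R$. This is an instance of the helicity selection rules of Ref.~\cite{che}. Thus $G'_R$ does not contribute, and the only vertices that matter for $D_R$ are
\begin{equation}
2G_V\,F^R\!\cdot V\;\bar\psi_eP_R\psi_\mu+C_V\,\bar\psi_e\hat F\,i\sla\partial\big(\hat VP_L\psi_\mu\big).
\label{vert}
\end{equation}
Here $\psi_\ell$ is the charged lepton or its neutrino, as charge conservation requires. For $V=\gamma$ we have $G_V=G_R$ and $C_V=C_L$. Let $g_\mu$ be the coupling of $V$ that turns $\mu$ into $\psi_\mu$, and $g_e$ the coupling that turns $\psi_e$ into $e$, each taken for the chirality that appears in Eq.~(\ref{vert}).

The contraction with the muon line is
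\begin{equation}
\langle0|V_{\alpha\beta}\psi_\mu|\mu(p)\rangle=-g_\mu\int\!\frac{d^4k}{(2\pi)^4}\,
\frac{(\sla p-\sla k+m)(k_\alpha\gamma_\beta-k_\beta\gamma_\alpha)\,u}{[(p-k)^2-m^2]\,(k^2-M_V^2)} .
\label{loop}
\end{equation}
The longitudinal part of the propagator drops out by antisymmetry. We introduce a Feynman parameter, with $k=l+xp$ and $\delta=(1-x)M_V^2+x^2m^2$. The logarithmic parts of the integrals are
\[
\int\!\frac{d^4l}{(2\pi)^4}\frac{\{1,\ l^\alpha l^\beta\}}{(l^2-\delta)^2}\to\frac{iL_V}{16\pi^2}\Big\{1,\ \frac{\delta}{2}g^{\alpha\beta}\Big\},
\]
where $L_V=\ln(\Lambda_c^2/M_V^2)$, or $\ln(\Lambda_c^2/m^2)$ for the photon. Eq.~(\ref{loop}) becomes
\begin{equation}
\frac{g_\mu L_V}{16\pi^2}\Big[\Big(\frac{M_V^2}{2}+\frac{m^2}{3}\Big)\sigma_{\alpha\beta}-\frac{im}{3}\big(p_\alpha\gamma_\beta-p_\beta\gamma_\alpha\big)\Big]u .
\label{rule}
\end{equation}
The terms containing $m$ are written for the photon and are negligible for $W$ and $Z$. Between the external spinors, $F^{R\,\alpha\beta}(p_\alpha\gamma_\beta-p_\beta\gamma_\alpha)=-\frac i2[\sla p,\hat F^R]\to\frac{im}{2}\hat F^R$. The photon loop therefore gives
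\begin{equation}
16\pi^2D_R=-eK_\mu G_R,\qquad K_\mu=m^2\ln(\Lambda_c^2/m^2).
\label{old}
\end{equation}
This reproduces the result of Ref.~\cite{for} when only one of $G_S$ and $\tilde G_S$ is present. When both are present they add coherently.

We now keep the $M_V^2$ term instead. In the $G_V$ vertex the muon line gives $G_Vg_\mu M_V^2L_V/16\pi^2$. The electron line gives the Dirac conjugate of Eq.~(\ref{rule}), and hence the same expression with $g_e$. In the $C_V$ vertex the muon line gives $6mC_Vg_\mu M_V^2L_V/16\pi^2$, by $\sigma^{\alpha\beta}\sigma_{\alpha\beta}=12$ and $\sla pP_Lu=mP_Ru$. For the electron line in this vertex we put $r=p'-k$ and use $\hat F\sla q=0$. The diagram is $C_V$ times
\begin{eqnarray}
&&g_e\int\!\frac{d^4k}{(2\pi)^4}\frac{\bar u'(k_\alpha\gamma_\beta-k_\beta\gamma_\alpha)\,\sla r\hat F\sla r\,\sigma^{\alpha\beta}P_Lu}{r^2(k^2-M_V^2)}\nonumber\\
&&\qquad=-2ig_e\int\!\frac{d^4k}{(2\pi)^4}\frac{\bar u'\hat F\sla rP_Lu}{k^2-M_V^2}
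\;\to\;\frac{2mg_eM_V^2L_V}{16\pi^2}\,\bar u'\hat FP_Ru .
\end{eqnarray}
Here we used $(k_\alpha\gamma_\beta-k_\beta\gamma_\alpha)\hat X\sigma^{\alpha\beta}=2i\sla k\hat X$, which applies because $\sla r\hat F\sla r$ is again a combination of $\sigma$ matrices, and $\bar u'\sla k\sla r=-r^2\bar u'$. Altogether,
\begin{equation}
16\pi^2D_R=\sum_V\Big[G_V(g_e+g_\mu)+mC_V(2g_e+6g_\mu)\Big]M_V^2L_V ,
\label{master}
\end{equation}
and likewise for $D_L$. The $C_V$ term can be checked against the excited lepton contribution to $g-2$ computed in Ref.~\cite{gon}. The logarithms of $M_V^2$ in the amplitudes $S_{2+3}$ and $S_{7+8}$ of that paper have the magnitudes implied by Eq.~(\ref{master}), in the ratio $1:3$.

Above the weak scale, $G_R$ comes from three gauge invariant operators \cite{mur}:
\begin{equation}
O_B=\bar L_eH\mu_R\,B^R\!\cdot B^R,\quad O_W=\bar L_eH\mu_R\,W^{IR}\!\cdot W^{IR},\quad
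O_{WB}=\bar L_e\tau^IH\mu_R\,W^{IR}\!\cdot B^R .
\end{equation}
Substituting $B=c_WA-s_WZ$ and $W^3=s_WA+c_WZ$, we find that $(G_Z,G_W)/G_R$ is, respectively,
\[
\Big(-\frac{s_W}{c_W},\,0\Big),\qquad\Big(\frac{c_W}{s_W},\,0\Big),\qquad
\Big(\frac{c_W^2-s_W^2}{2s_Wc_W},\,-\frac{1}{\sqrt2s_W}\Big).
\]
For the $Z$ boson, $g_e+g_\mu=e(2s_W^2-\frac12)/s_Wc_W$. For the $W$ boson, $g_e=e/\sqrt2s_W$ and $g_\mu=0$. Eq.~(\ref{master}) then takes the form (\ref{old}), with $K_\mu$ replaced by
\begin{equation}
K_{EW}=\frac{G_Z}{G_R}\,\frac{1-4s_W^2}{2s_Wc_W}\,m_Z^2L_Z-\frac{G_W}{G_R}\,\frac{m_W^2L_W}{\sqrt2s_W}.
\label{kew}
\end{equation}
For each of the three operators this is at least $9\times10^3$ times larger than $K_\mu$ at $\Lambda_c=1$ TeV.

Eq.~(\ref{kew}) depends on the electroweak completion. It vanishes for $O_B+O_W$, and Eq.~(\ref{four}) specifies no $W$ or $Z$ couplings at all. There is, however, a large two-loop term that is fixed by the two-photon coefficients alone. Inserting the loop of a fermion $f$, with charge $Q_f$ and $N_f$ colors, multiplies the photon propagator at Euclidean momentum $k_E$ by $1+\Pi_f$, where
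\begin{eqnarray}
\Pi_f&=&\frac{2\alpha}{\pi}N_fQ_f^2\int_0^1dx\,x(1-x)\ln\Big[1+x(1-x)\frac{k_E^2}{m_f^2}\Big]\nonumber\\
&=&\frac{\alpha}{3\pi}N_fQ_f^2\Big[\ln\frac{k_E^2}{m_f^2}-\frac53+\frac{6m_f^2}{k_E^2}+\dots\Big].
\end{eqnarray}
A vector boson mass multiplies the propagator by $1-M_V^2/k_E^2+\dots$, and the logarithm in Eq.~(\ref{master}) comes entirely from this $1/k_E^2$ term. The first two terms of $\Pi_f$ give only power divergences and corrections to Eq.~(\ref{old}). The third acts as $M_V^2=-(2\alpha/\pi)N_fQ_f^2m_f^2$ for $m_f\ll k_E\ll\Lambda_c$. With $g_e=g_\mu=-e$ we obtain
\begin{equation}
16\pi^2D_R=-eK_f\,(G_R+4mC_L),\qquad K_f=-\frac{4\alpha}{\pi}N_fQ_f^2\,m_f^2\ln\frac{\Lambda_c^2}{m_f^2}.
\label{kf}
\end{equation}
Even at $\Lambda_c=100$ GeV the $\tau$ loop, $K_\tau=-0.24\ {\rm GeV}^2$, exceeds the one-loop term $K_\mu=0.15\ {\rm GeV}^2$. For $\Lambda_c\gg m_t$ the top quark dominates:
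\begin{equation}
K_t=-\frac{16\alpha}{3\pi}\,m_t^2L_t,\qquad L_t=\ln\frac{\Lambda_c^2}{m_t^2}.
\end{equation}

We must check the other two-loop diagrams with a closed top loop and a two-photon vertex. Those in which both photons from the vertex end on the top loop vanish as in case (ii). Higgs tadpoles and insertions in the external photon line only renormalize parameters. Mixing of the internal photon with a scalar is longitudinal and drops out of Eq.~(\ref{loop}). This leaves $\gamma$--$Z$ mixing, which involves only the vector coupling $v_t=\frac14-\frac23s_W^2$ and therefore the same function $\Pi_t$. It multiplies each term of Eq.~(\ref{kf}) by
\begin{equation}
\eta=1-\frac{v_t\,z}{Q_ts_W^2c_W^2}.
\end{equation}
The lepton coupling is $z=s_W^2-\frac14$ for $G_{L,R}$, $z=s_W^2-\frac12$ for $C_L$, and $z=s_W^2$ for $C_R$. These give $\eta_G=1.02$, $\eta_L=1.22$ and $\eta_R=0.81$.

The top quark thus contributes four terms to $D_R$ and $D_L$,
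\begin{equation}
d_i=-\frac{eK_t}{16\pi^2}\,\big\{\eta_GG_R,\ \eta_GG_L,\ 4m\eta_LC_L,\ 4m\eta_RC_R\big\}.
\end{equation}
We measure their cancellation, against each other or against any other contribution to the full dipole, by
\begin{equation}
\Delta^2=\sum_i|d_i|^2/D^2 .
\end{equation}
The absence of cancellations means $\Delta\lesssim1$. This is the assumption that Ref.~\cite{for} makes for the term (\ref{old}). Since $\eta_G\ge1$ and $2\eta_{L,R}^2\ge1$, the bracket in Eq.~(\ref{rate}) is at most $(16\pi^2/eK_t)^2\Delta^2D^2$. Using Eq.~(\ref{dip}), we arrive at our main result,
\begin{equation}
BR_c\le\Delta^2\,\frac{\pi m^4}{30\alpha K_t^2}\,BR(\mu\to e\gamma)
=\Delta^2\,\frac{3\pi^3}{2560\,\alpha^3L_t^2}\Big(\frac{m}{m_t}\Big)^4BR(\mu\to e\gamma).
\label{main}
\end{equation}
We take $\alpha=1/137$, $s_W^2=0.231$, $m_t=163$ GeV, $m_Z=91.2$ GeV and $m_W=80.4$ GeV. The MEG II limit then gives
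\begin{equation}
BR_c(\mu\to e2\gamma)<1.9\times10^{-22}\,\Delta^2\Big[1+0.55\ln\frac{\Lambda_c}{1\ {\rm TeV}}\Big]^{-2}.
\label{num}
\end{equation}
If a single one of the four operators of Ref.~\cite{for} is present, then $|G'|=|G|$ and the total contact rate is twice this value. At equal cutoff, $\Lambda_c=1$ TeV, the improvement over Ref.~\cite{for} is $(K_t/K_\mu)^2=3\times10^7$. The derivation also applies to $\tau$ decays. With $BR(\tau\to\mu\gamma)<4.2\times10^{-8}$ \cite{bel} it gives $BR_c(\tau\to\mu2\gamma)<4.2\times10^{-12}\Delta^2$ at 1 TeV, an improvement by a factor of 900. Table~\ref{tab1} lists these limits together with the stronger ones that follow from Eq.~(\ref{kew}).

These are leading-logarithm results. Corrections of relative order $1/L_t$ and the running of the couplings can change Eq.~(\ref{num}) by a factor of two or three at 1 TeV. We have not computed the two-loop terms without a top loop. Those proportional to $m_W^2$, $m_Z^2$ or $m_h^2$ are among the other contributions that enter $\Delta$. So are operators in which $\partial^\alpha F_{\alpha\beta}$ is replaced by the electromagnetic current. Such operators make the $C$ terms basis dependent, and our basis is the one produced by heavy lepton exchange.

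We now apply these results to the excited lepton. Eq.~(\ref{exc}) has $|a_\ell|=e|f_\ell|/2\Lambda$ and $b_\ell=0$. Hence $G_{L,R}=0$, $|C_L|=\pi\alpha f^2/\Lambda^2m_*^2$, and
\begin{equation}
\Gamma_c=\frac{\alpha^2m^9}{960\pi\,m_*^4}\Big(\frac f\Lambda\Big)^4 .
\end{equation}
The squared amplitude of Ref.~\cite{inan} falls only as $m_*^{-2}$. That behavior requires the mass term of the propagator, which vanishes between the two chiral vertices. With the correct rate, the Crystal Box limit gives only $m_*>33$ GeV for $f/\Lambda=1/m_*$.

The loop bound is much stronger. In Eq.~(\ref{exc}) the magnetic couplings are proportional to the gauge couplings, so $C_V=-C_Lg_\mu/e$. For the $Z$ boson, $g_e=g_\mu=e(s_W^2-\frac12)/s_Wc_W$. For the $W$ boson only the muon line contributes, because the neutrino has no magnetic coupling to the photon, and $g_\mu=e/\sqrt2s_W$. Eq.~(\ref{master}) gives $16\pi^2D_R=-4emC_LK_*$, with
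\begin{equation}
K_*=\frac{(1-2s_W^2)^2}{2s_W^2c_W^2}\,m_Z^2L_Z+\frac{3}{4s_W^2}\,m_W^2L_W .
\end{equation}
Without cancellations, MEG II requires $(f/\Lambda)^2<1.18\times10^{-9}\,{\rm GeV}^{-2}\,m_*^2/K_*$. For $f/\Lambda=1/m_*$ this means $m_*>3.6$ TeV. At $m_*=650$ GeV it means $f/\Lambda<0.066\ {\rm TeV}^{-1}$.

For the fourth generation lepton, $|a_\ell|=|b_\ell|=e|\kappa_\ell|/\Lambda$. Then $|G_{L,R}|=16\pi\alpha\kappa^2/\Lambda^2m_4$, the $C$ terms are suppressed by $m/m_4$, and
\begin{equation}
\Gamma_c=\frac{\alpha^2m^7}{15\pi\,m_4^2}\Big(\frac\kappa\Lambda\Big)^4 .
\end{equation}
The Crystal Box limit gives $m_4>0.44$ TeV for $\kappa/\Lambda=1/m_4$, somewhat below the value in Ref.~\cite{inan}. Only the photon coupling is specified in this model, so we use the top quark term. It requires $(\kappa/\Lambda)^2<2.2\times10^{-11}\,{\rm GeV}^{-1}\,m_4/|K_t|$. For $\kappa/\Lambda=1/m_4$ this means $m_4>56$ TeV. At $m_4=805$ GeV it means $\kappa/\Lambda<4.1\times10^{-3}\ {\rm TeV}^{-1}$. The bounds for both models are collected in Table~\ref{tab2}.

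Both models also have a dipole from loop momenta of order $M$ and above, familiar from studies of $g-2$ \cite{ren,gon}. For Eq.~(\ref{exc}) with $\Lambda=m_*$, Ref.~\cite{gon} finds
\[
\delta a_\mu=\frac{\alpha}{48\pi}\,\frac{f_\mu^2m^2}{m_*^2}\,\frac{37+74c_W^2}{s_W^2c_W^2}.
\]
Replacing $f_\mu^2$ by $f^2$ and setting $|D_R|=e\,\delta a_\mu/4m$ gives $m_*/f\gtrsim10^2$ TeV. If that term is taken at face value, it gives a stronger limit than ours, and by power counting the same holds for Eq.~(\ref{four}). It is, however, ultraviolet divergent and depends on the unknown completion of the model. It also weights several heavy leptons differently from Eq.~(\ref{match}), so it can vanish while $\mu\to e2\gamma$ does not. The logarithms computed here come from momenta below $M$ and involve the same coefficients as the decay itself.

In summary, the two-photon contact interactions generate $\mu\to e\gamma$ with a coefficient set by the electroweak scale rather than by the muon mass. For new physics at or above 1 TeV, and in the absence of cancellations, $BR_c$ is below about $2\times10^{-22}$. This covers every amplitude that spin-1/2 leptons generate in Eq.~(\ref{eff}). The two-photon final state can then be appreciably more frequent only through bremsstrahlung from the dipole. Rescaling the result of Ref.~\cite{for} to MEG II, that contribution is below $7\times10^{-17}$ for a 7 MeV energy cut.

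We have not improved the limit on $G'$. The loops computed here vanish for it, and so does the loop of Ref.~\cite{for}, whose limit therefore does not apply when $|G'|\gg|G|$. In that case the conversion bound $|G_S|<1.0\times10^{-3}/(174\ {\rm GeV})^3$ \cite{dav}, with $G'=2G_S$, gives $BR'\lesssim3\times10^{-13}$.

A contact signal at the projected MACE Phase-I sensitivity of $9.4\times10^{-14}$ \cite{mace}, if it comes from the TeV scale, thus has two explanations within Eq.~(\ref{eff}). One is a cancellation with $\Delta>2\times10^4$. The other is the $G'$ amplitude, in which both photon helicities are opposite in sign to that of the electron, and which excited or fourth generation leptons of spin 1/2 do not produce at tree level.

\begin{table}
\caption{Upper limits on $BR_c$ for $\Lambda_c=1$ TeV, when the stated term is not cancelled. Each entry is $\pi m^4/(30\alpha K^2)$ times the limit on the one-photon decay, with $m$ the mass of the decaying lepton. The last row has an extra factor $1/2$. For $|G'|=|G|$ the total contact rate is twice the entry. The rows for $O_B$ and $O_W$ contain the small factor $1-4s_W^2$, so they are sensitive to two-loop corrections and give orders of magnitude only.\label{tab1}}
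\begin{ruledtabular}
\begin{tabular}{lccc}
Term & $K$ (GeV$^2$) & $\mu\to e2\gamma$ & $\tau\to\mu2\gamma$\\
\hline
One-loop photon \cite{for} & $0.20\ (\mu)$, $40\ (\tau)$ & $6.4\times10^{-15}$ & $3.8\times10^{-9}$\\
Top quark, any $G$ and $C$ & $-1.2\times10^3$ & $1.9\times10^{-22}$ & $4.2\times10^{-12}$\\
$O_B$ & $-2.0\times10^3$ & $7\times10^{-23}$ & $2\times10^{-12}$\\
$O_W$ & $6.6\times10^3$ & $6\times10^{-24}$ & $1\times10^{-13}$\\
$O_{WB}$ & $7.3\times10^4$ & $5.1\times10^{-26}$ & $1.1\times10^{-15}$\\
Excited doublet & $1.4\times10^5$ & $7.0\times10^{-27}$ & $1.6\times10^{-16}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}
\caption{Bounds on the model parameters. The middle column combines the Crystal Box limit with Eq.~(\ref{rate}). The last column assumes no cancellations.\label{tab2}}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Ref.~\cite{inan} & Direct, corrected & Loop bound\\
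\hline
Lower bound on $m_*$ (TeV), $f/\Lambda=1/m_*$ & 0.302 & 0.033 & 3.6\\
Upper bound on $f/\Lambda$ (TeV$^{-1}$), $m_*=650$ GeV & 5 & $6\times10^2$ & 0.066\\
Lower bound on $m_4$ (TeV), $\kappa/\Lambda=1/m_4$ & 0.590 & 0.44 & 56\\
Upper bound on $\kappa/\Lambda$ (TeV$^{-1}$), $m_4=805$ GeV & 2 & 3.0 & 0.0041\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
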